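# A short proof of Poincaré duality for intersection homology on homotopically stratified spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman proved Poincaré duality for the intersection homology of manifold homotopically stratified spaces that have enough approximate tubular neighborhoods. We give a short proof that needs no such neighborhoods, and hence no dimension restrictions. The local input is a cone construction and a general position argument, both for finite chains. We also correct the torsion statement for noncompact spaces.

## 1. Introduction

### Setting

Let $X$ be a locally compact separable metric space, filtered by closed sets
$$X=X^n\supset X^{n-1}=X^{n-2}\supset\dots\supset X^{-1}=\emptyset ,$$
whose strata $X_d=X^d-X^{d-1}$ are $d$-manifolds without boundary. Thus there is no stratum of codimension one. A homotopy is *stratum-preserving* if each of its tracks stays in one stratum.

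An *exit path* from $X_d$ is a path $\omega$ with $\omega(0)\in X_d$ and with $\omega((0,1])$ in a single higher stratum. Spaces of exit paths have the compact-open topology. They inherit strata, codimensions and coefficient systems through $\omega\mapsto\omega(1)$. The *local holink* $\mathcal L_x$ is the space of exit paths starting at $x$.

Throughout, $X$ is a *manifold homotopically stratified space* (MHSS) [Q2, H2, F3]. This means that the following hold for all $d<e$.

* **(M1)** A neighborhood of $X_d$ in $X_d\cup X_e$ deforms into $X_d$, rel $X_d$, with points of $X_e$ staying in $X_e$ until the last moment.
* **(M2)** The map $\omega\mapsto\omega(0)\in X_d$, on exit paths from $X_d$ into $X_e$, is a fibration.
* **(M3)** Each $\mathcal L_x$ has a stratum-preserving deformation into a compact subset.

Fix a principal ideal domain $R$ with fraction field $Q(R)$. Fix dual Goresky–MacPherson perversities $\bar p,\bar q$. They are nonnegative and nondecreasing, with $\bar p(k)+\bar q(k)=k-2$ for $k\ge2$. Let $E$ be a local system of finitely generated free $R$-modules on $X_n$, and let $\mathcal O$ be the orientation system. Put $E^\vee=\operatorname{Hom}(E,R)$ and $E'=E^\vee\otimes\mathcal O$. Write
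$$A_i=I^{\bar p}H_i(X;E),\qquad B_i=I^{\bar q}H^\infty_i(X;E')$$
for singular intersection homology with finite and locally finite chains respectively. Friedman's condition *homotopy locally $(\bar p,R)$-torsion free*, with its coefficients made explicit, is:

* **(TF)** $I^{\bar p}H_{\bar q(k)}(\mathcal L_x;E)$ is torsion free for all $k\ge 2$ and $x\in X_{n-k}$.

**Theorem.** *Let $X$ be an MHSS as above satisfying* (TF). *Then for every $i$,*
$$H^i\big(\operatorname{Hom}(I^{\bar p}C_*(X;E),R)\big)\cong B_{n-i}.$$
*Consequently there are exact sequences*
$$0\to\operatorname{Ext}(A_{i-1},R)\to B_{n-i}\to\operatorname{Hom}(A_i,R)\to0. \tag{1}$$
*If $X$ is compact, all $A_i$ and $B_i$ are finitely generated.*

Write $\mathrm TM$ for the torsion submodule of $M$, and $\mathrm FM=M/\mathrm TM$.

**Corollary.** *Suppose in addition that $\operatorname{Hom}(\mathrm TA_{i-1},Q(R)/R)$ is a torsion module. Then the pair of isomorphisms*
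$$\operatorname{Hom}(\mathrm FA_i,R)\cong \mathrm FB_{n-i},\qquad \operatorname{Hom}(\mathrm TA_{i-1},Q(R)/R)\cong \mathrm TB_{n-i} \tag{2}$$
*holds if and only if $\operatorname{Ext}(\mathrm FA_{i-1},R)=0$. In particular it holds if $R$ is a field, if $X$ is compact, or if $\mathrm FA_{i-1}$ is finitely generated.*

The main theorem of [F3] (Theorems 1.1 and 7.2 of the arXiv version) asserts (2) when $X$ has enough local approximate tubular neighborhoods. It omits the condition on $\operatorname{Ext}$, and without that condition it fails even for open manifolds (§6). Its proof establishes (1), and the slip is only in the final algebraic step. We prove (1) in general, and (2) in every case of Friedman's statement in which (2) is true.

### Previous work

Duality for pseudomanifolds is due to Goresky and MacPherson [GM1, GM2] over fields, and to Goresky and Siegel [GS] over $\mathbb Z$. Quinn [Q1] proved the topological invariance of King's singular intersection homology [K] on homotopically stratified spaces.

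To my knowledge, [F3] contains the only previous proof of duality on MHSSs. It assumes approximate tubular neighborhoods, which Hughes [H2] constructed under dimension and compactness restrictions. It computes the local homology of infinite chains using the spectral sequence of [F2], teardrop mapping cylinders and a Künneth theorem. It then proves constructibility and applies Verdier duality. The later treatments [FM, CST] concern pseudomanifolds, which have conical charts.

### What is new

The proof below uses none of the tools just listed, and it removes the neighborhood hypothesis. The point is that local groups of infinite chains never have to be computed. Only vanishing ranges are needed. One comes from pushing a finite chain off a point (Lemma 2(c)). The other comes from a Mayer–Vietoris induction over a cube in a stratum (Lemma 4(a)).

Several ideas are borrowed. The characterization of a sheaf complex by truncations is due to Deligne and Goresky–MacPherson [GM2]. Comparing the cochain and chain sheaves directly, without Verdier duality, is done for pseudomanifolds by Friedman and McClure [FM]. Shrinking holink paths is Quinn's device [Q2], and the cone construction is King's [K]. Lemma 3 is Wilder's classical argument (see [B, II.17]); Wilder's property also gives finite generation in [F3]. Lemma 5 is the standard uniqueness argument for cohomology theories on compact sets.

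## 2. Background

### The geometric input

Let $S=X_d$ with $d<n$. It is closed in $X-X^{d-1}$. By a foundational theorem of Hughes [H1, §6], on which [F3] also relies, (M1) and (M2) hold for all higher strata at once:

* **(H1)** There are an open neighborhood $N_0$ of $S$ in $X-X^{d-1}$ and a continuous family of paths $\omega_y$, $y\in N_0$, with $\omega_y(1)=y$. The path $\omega_y$ is constant if $y\in S$, and is an exit path from $S$ otherwise.
* **(H2)** The map $\omega\mapsto\omega(0)\in S$, on the space of all exit paths from $S$, has the homotopy lifting property with stratum-preserving lifts.

These facts are used only in Lemma 1. Under Friedman's neighborhood hypothesis even they can be avoided; see the Appendix.

### Intersection chains

A singular $j$-simplex $\sigma$ is *$\bar p$-allowable* if, for each $k\ge2$, the set $\sigma^{-1}(X_{n-k})$ lies in the $(j-k+\bar p(k))$-skeleton of $\Delta^j$. A coefficient of a simplex is a section of $\sigma^*E$ over $\sigma^{-1}(X_n)$. A chain $\xi$ is an *intersection chain* if all simplices of $\xi$ and of $\partial\xi$ are allowable.

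For allowable $\sigma$, the set $\sigma^{-1}(X_n)$ contains the interior of $\Delta^j$, so the coefficients of $\sigma$ form a free module. For $V\subset U$, the quotient $IC_j(U)/IC_j(V)$ embeds in the sum of these modules over the allowable simplices not contained in $V$. So this quotient is free, as is $IC_j(U)$.

We use three standard facts about filtered spaces [F1, §2].

* **(S1)** The prism operator of a stratum-preserving homotopy of codimension-preserving maps preserves intersection chains.
* **(S2)** For open $U,V$, the inclusion $IC(U)+IC(V)\to IC(U\cup V)$ is a quasi-isomorphism. Hence excision and Mayer–Vietoris hold.
* **(S3)** For compact $K$, the inclusion $IC(X,X-K)\to IC^\infty(X)/\{\text{chains missing }K\}$ is a quasi-isomorphism.

We recall why (S2) and (S3) hold. Each simplex of the barycentric subdivision $\operatorname{sd}\sigma$ contains exactly one original vertex. For $Z\subset X$, let $s_Z\sigma$ be the part for which that vertex maps into $Z$. Then $\partial s_Z\sigma-s_Z\partial\sigma$ consists of faces opposite the original vertices. Such a face meets the $m$-skeleton of $\Delta^j$ within its own $(m-1)$-skeleton, so it is allowable if $\sigma$ is. Thus $\operatorname{sd}=s_Z+s_{X-Z}$ splits intersection chains into intersection chains.

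For (S2), take $Z$ to be the set of points whose $\delta$-ball lies in $U$, where $\delta$ is a Lebesgue number for the cover of the given chain. For (S3), take $Z$ to be a compact neighborhood of $K$. This shows that each element of either cokernel is killed by a power of $\operatorname{sd}$. The usual homotopy $\operatorname{sd}\simeq1$ preserves intersection chains and does not enlarge supports, so both cokernels are acyclic.

## 3. Moving finite chains

From now on, let $x\in S=X_d$ with $d=n-k$ and $k\ge 2$. Identify an open neighborhood of $x$ in $S$ with $\mathbb R^d$, so that $x=0$. Let $D\subset\mathbb R^d$ be the closed unit ball.

The next lemma replaces a conical chart. In such a chart, $\Phi$ would translate by $v$ and scale the cone by $t$.

**Lemma 1.** *There are an open neighborhood $N\subset X-X^{d-1}$ of $x$, a retraction $r:N\to N\cap S=\operatorname{int}D$, and a continuous map $\Phi:N\times D\times[0,1]\to X$ such that:*

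1. *$\Phi(y,0,1)=y$;*
2. *$\Phi(y,v,t)$ lies in the stratum of $y$ if $t>0$;*
3. *$\Phi(y,v,t)=r(y)+v$ if $t=0$ or $y\in S$.*

*Proof.* With the paths of (H1), put $r(y)=\omega_y(0)$, $N=r^{-1}(\operatorname{int}D)$ and $\epsilon(y)=\operatorname{diam}\omega_y([0,1])$. The function $\epsilon$ is continuous and vanishes exactly on $S$.

Apply (H2) to the homotopy $(y,u,s)\mapsto r(y)+su$ on $(N-S)\times\partial D\times[0,1]$, with initial lift $\omega_y$. This initial lift is independent of $u$. We therefore get a continuous family of exit paths $\Omega_{y,v}$, for $(y,v)\in(N-S)\times D$, running from $r(y)+v$ into the stratum of $y$, with $\Omega_{y,0}=\omega_y$. (For $d=0$, just take $\Omega_{y,0}=\omega_y$.)

Let $\lambda(y,v)$ be the largest $s\in[0,1]$ with
$$\operatorname{diam}\Omega_{y,v}([0,s])+s\,\epsilon(y)\le2\epsilon(y).$$
The left side is continuous in $(y,v,s)$, strictly increasing in $s$, and zero at $s=0$. Hence $\lambda$ is continuous and positive. Also $\lambda(y,0)=1$.

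Put $\Phi(y,v,t)=\Omega_{y,v}(t\lambda(y,v))$ for $y\notin S$, and $\Phi(y,v,t)=y+v$ for $y\in S$. Properties 1–3 are immediate. The point $\Phi(y,v,t)$ is always within $2\epsilon(y)$ of $r(y)+v$, which gives continuity where $y\in S$. ∎

In the rest of §3 and in §4, $IC$ and $IH$ refer to either $(\bar p,E)$ or $(\bar q,E')$. Accordingly put
$$c=k-1-\bar p(k)\quad\text{or}\quad c=k-1-\bar q(k).$$
Then $c\ge1$, and an allowable $j$-simplex meets $S$ only in its $(j-c-1)$-skeleton.

**Lemma 2.**

(a) *$IC_j(U-S)=IC_j(U)$ for all open $U$ and all $j\le c$.*

(b) *Each open neighborhood $U$ of $x$ contains another, $V$, such that $IH_j(V)\to IH_j(U)$ is zero for $j\ge c$ and factors through $IH_j(\mathcal L_x)$ for $j<c$. Its image lies in the image of $IH_j(K)$ for some compact $K\subset U-X^d$.*

(c) *$IH_j(X,X-x)=0$ for $j\le c+d$.*

*Proof.* (a) Allowable simplices of dimension at most $c$ miss $S$.

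(b) The path
$$\gamma_y(t)=\Phi\big(y,(t-1)r(y),t\big)$$
runs from $x$ to $y$ and lies in the stratum of $y$ for $t>0$. Since $\gamma_x$ is constant, there is an open neighborhood $V\subset N$ of $x$ such that $\gamma_y$ lies in $U$ for all $y\in V$.

Let $j\ge c$. Cone a $j$-cycle of $V$ to $x$ along these paths, transporting coefficients along them. Coning raises by one both the dimension of a simplex and that of the skeleton containing the preimage of a stratum. So the only new allowability condition is that a $(j+1)$-simplex may have a vertex in $S$. This holds because $j-c\ge0$. As $j\geq1$, the boundary of the cone is the given cycle.

Let $j<c$. Then $IH_j(V)=IH_j(V-S)$ by (a). Let $\mathcal L_x(U)\subset\mathcal L_x$ consist of the paths in $U$. The inclusion of $V-S$ in $U$ factors as
$$V-S\xrightarrow{\ \gamma\ }\mathcal L_x(U)\xrightarrow{\ \omega\mapsto\omega(1)\ }U.$$
Shrinking $\omega(t)$ to $\omega(st)$, for $0<s\le1$, is a stratum-preserving deformation of the pair $(\mathcal L_x,\mathcal L_x(U))$. For small $s$ it carries any given compact set into $\mathcal L_x(U)$. Hence $IH_*(\mathcal L_x(U))\cong IH_*(\mathcal L_x)$, which gives the factorization. By (M3) and shrinking, all this homology is carried by one compact subset of $\mathcal L_x(U)$. Let $K$ be the set of endpoints of its paths.

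(c) By excision, represent a class by $\xi\in IC_j(N)$ with $\partial\xi$ missing $x$. Form the finite $\Delta$-complex $\Lambda$ with one cell for each distinct singular simplex among the simplices of $\xi$ and their iterated faces. Let $f:\Lambda\to N$ be the tautological map. Then $\xi=f_*\zeta$, where $\zeta$ is an intersection chain for the pulled-back strata and coefficients, and $f$ maps the support of $\partial\zeta$ into $X-x$.

Since $j-c-1\le d-1$, the set $f^{-1}(S)$ lies in the skeleton $\Lambda^{(d-1)}$. Approximate $rf:\Lambda\to\mathbb R^d$ by a map $g$ with $0\notin g(\Lambda^{(d-1)})$. A piecewise linear approximation followed by a small translation will do. Put
$$f_t(z)=\Phi\big(f(z),\,t(g(z)-rf(z)),\,1\big).$$
This is a stratum-preserving homotopy starting at $f$. If $g$ is close enough to $rf$, it keeps the compact support of $\partial\zeta$ away from $x$.

The map $f_1$ misses $x$. Indeed, $f_1(z)=g(z)\neq0$ when $f(z)\in S$, and $f_1(z)\notin S$ otherwise. By (S1), $[\xi]=[f_{1*}\zeta]=0$. ∎

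## 4. From points to compact sets

Let $K\subset U$, with $K$ compact and $U$ open. Call $K$ *$j$-null in $U$* if $IH_j(V)\to IH_j(U)$ is zero for some open $V$ with $K\subset V\subset U$. Call $K$ *$j$-null* if this holds for every open $U\supset K$. Define *$j$-finite* in the same way, asking instead for a finitely generated image.

**Lemma 3.** *If $K$ and $K'$ are $j$-null in $U$ and $K\cap K'$ is $(j-1)$-null, then $K\cup K'$ is $j$-null in $U$. The same holds with "finite" in place of "null".*

*Proof.* Let "small" mean zero or finitely generated, respectively. Choose open sets $V\supset K$ and $V'\supset K'$ in $U$ whose $IH_j$ have small image in $IH_j(U)$. Intersections of neighborhoods of $K$ and $K'$ form a neighborhood basis of $K\cap K'$. So there are smaller open neighborhoods $W,W'$ such that $IH_{j-1}(W\cap W')\to IH_{j-1}(V\cap V')$ has small image.

Let $M$ be the image of $IH_j(W\cup W')$ in the middle term of the exact sequence
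$$IH_j(V)\oplus IH_j(V')\to IH_j(V\cup V')\xrightarrow{\ \partial\ }IH_{j-1}(V\cap V').$$
By naturality, $\partial M$ is small. By exactness, $M\cap\ker\partial$ has small image in $IH_j(U)$. Hence so does $M$. ∎

**Lemma 4.**

(a) *A compact polyhedron $K\subset\mathbb R^d\subset S$ of dimension at most $e$ is $j$-null for $j\ge c+e$.*

(b) *Every compact subset of $X$ is $j$-finite for every $j$.*

(c) *Under* (TF), *each open neighborhood $U$ of $x$ contains another, $W$, such that $I^{\bar p}H_{\bar q(k)}(W;E)\to I^{\bar p}H_{\bar q(k)}(U;E)$ factors through a free module.*

*Proof.* (a) Induct on $e$, starting with the empty set at $e=-1$. Given $U\supset K$, Lemma 2(b) lets us triangulate $K$ so finely that every simplex is $j$-null in $U$. Add the simplices one at a time, in order of dimension. Each meets the earlier ones in its boundary, which is $(j-1)$-null by induction. Apply Lemma 3.

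(b) Induct on $j$, the case $j<0$ being trivial. A compact set is $j$-finite as soon as all its points are: given $U$, write it as a finite union of compact sets that are $j$-finite in $U$, and apply Lemma 3.

For points, use descending induction on the stratum. Points of $X_n$ have Euclidean neighborhoods, so they are $j$-finite. For $x\in S$, the compact set $K$ of Lemma 2(b) lies in higher strata, so it is $j$-finite. Hence the map $IH_j(V)\to IH_j(U)$ of that lemma has finitely generated image.

(c) Here $\bar q(k)=c-1$. Take $V\subset U$ from Lemma 2(b). By (b), choose $W\subset V$ so that $IH_{c-1}(W)\to IH_{c-1}(V)$ has finitely generated image. The map to $IH_{c-1}(U)$ then factors through a finitely generated submodule of $IH_{c-1}(\mathcal L_x)$. By (TF), that submodule is free. ∎

## 5. Proof of the Theorem

Define two presheaves of cochain complexes on $X$:
$$\mathcal F^j(U)=\operatorname{Hom}(I^{\bar p}C_j(U;E),R),\qquad
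\mathcal G^j(U)=I^{\bar q}C^\infty_{n-j}(X;E')\big/\{\text{chains missing }U\}.$$
We must show that $\mathcal F(X)$ and $\mathcal G(X)$ have isomorphic cohomology.

For $\mathcal P=\mathcal F$ or $\mathcal G$, let $\widehat{\mathcal P}$ be a K-injective resolution, with injective terms, of the sheafification of $\mathcal P$. Every complex of sheaves has such a resolution, and it computes derived direct images [Sp; St, Tag 079P]. The map $\mathcal P\to\widehat{\mathcal P}$ is a quasi-isomorphism on stalks.

All four presheaves have surjective restriction maps. For $\mathcal F$ this is because $IC_j(U)/IC_j(V)$ is free. For $\mathcal G$ it is clear, and injective sheaves are flabby.

For a presheaf $\mathcal P$ and a compact set $K$, put $\mathcal P[K]=\varinjlim_{U\supset K}\mathcal P(U)$. Locally finite chains have closed support, so (S3) gives a natural quasi-isomorphism
$$I^{\bar q}C_{n-*}(X,X-K;E')\to\mathcal G[K]. \tag{3}$$

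An *exhaustion* of an open set $U$ is a sequence of compact sets $K_i\subset\operatorname{int}K_{i+1}$ with union $U$. We will use the Milnor sequence for a tower of complexes $C_i$ with surjective maps [W, Theorem 3.5.8]:
$$0\to{\varprojlim}^1H^{j-1}(C_i)\to H^j(\varprojlim C_i)\to\varprojlim H^j(C_i)\to0. \tag{4}$$

**Lemma 5.** *For $\mathcal P=\mathcal F$ or $\mathcal G$ and any exhaustion $(K_i)$ of $U$, the map $\varprojlim\mathcal P[K_i]\to\widehat{\mathcal P}(U)$ is a quasi-isomorphism. In particular, so are $\mathcal F(U)\to\widehat{\mathcal F}(U)$ and $\mathcal G(X)\to\widehat{\mathcal G}(X)$.*

*Proof.* Let $h^*(K)$ be the cohomology of the mapping cone of $\mathcal P[K]\to\widehat{\mathcal P}[K]$. It vanishes on points and on $\emptyset$. By construction, $h^*$ takes decreasing intersections of compact sets to direct limits.

It also has Mayer–Vietoris sequences, because for each of the four presheaves the total complex of
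$$\mathcal P[K\cup K']\to\mathcal P[K]\oplus\mathcal P[K']\to\mathcal P[K\cap K']$$
is acyclic. For $\mathcal G$, use (3) and apply (S2) to the complements. For the other three, take the direct limit of the same statement for open neighborhoods of $K$ and $K'$. That statement holds for $\mathcal F$ by dualizing (S2), since the chain complexes are free, and for the resolutions by flabbiness.

We claim that $h^*(K)=0$ for every compact $K$. The space $X$ is a countable union of closed balls of dimension at most $n$, so it embeds in $\mathbb R^{2n+1}$ [HW, Chapters III and V]. Induct on the dimension of an affine subspace containing $K$. If a hyperplane of that subspace cuts $K$ into closed halves $K_\pm$, then $h^*(K)\cong h^*(K_+)\oplus h^*(K_-)$ by induction. So a nonzero class stays nonzero on one half. Repeated bisection gives compact sets shrinking to a point on which the class stays nonzero. This contradicts the direct limit property and proves the claim.

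Since $\widehat{\mathcal P}(U)=\varprojlim\widehat{\mathcal P}[K_i]$, the first assertion follows from (4). We have $\varprojlim\mathcal F[K_i]=\mathcal F(U)$, because every finite chain in $U$ lies in some $\operatorname{int}K_i$. For $U=X$ we have $\varprojlim\mathcal G[K_i]=\mathcal G(X)$, because a compatible sequence of chains stabilizes near each point. ∎

**Proposition 6.** *Both $\widehat{\mathcal P}=\widehat{\mathcal F}$ and $\widehat{\mathcal P}=\widehat{\mathcal G}$ have the following properties, for every $x\in S=X_{n-k}$ with $k\geq2$.*

* **(D0)** *On $X_n$, the cohomology sheaves are $E^\vee$ in degree $0$ and zero otherwise.*
* **(D1)** *$H^j(\widehat{\mathcal P}_x)=0$ for $j>\bar q(k)$.*
* **(D2)** *For $U$ in a neighborhood basis of $x$, the restriction $H^j(\widehat{\mathcal P}(U))\to H^j(\widehat{\mathcal P}(U-S))$ is an isomorphism for $j\le\bar q(k)$.*

*Proof for $\mathcal F$.* Here $c=\bar q(k)+1$. On $X_n$, the presheaf $\mathcal F$ is that of ordinary singular cochains with coefficients in $E^\vee$. This gives (D0). Property (D2) follows from Lemmas 2(a) and 5.

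For (D1), take the direct limit over $U\ni x$ of the universal coefficient sequences
$$0\to\operatorname{Ext}(IH_{j-1}(U),R)\to H^j(\mathcal F(U))\to\operatorname{Hom}(IH_j(U),R)\to0.$$
By Lemma 2(b), the right term has limit zero for $j\ge c$, and the left term has limit zero for $j>c$. By Lemma 4(c), the left term also has limit zero for $j=c$.

*Proof for $\mathcal G$.* Here $c+d=n-1-\bar q(k)$. By (3), the stalk cohomology at a point $y$ is $IH_{n-j}(X,X-y)$. On $X_n$, these local homology modules form the system $E'\otimes\mathcal O\cong E^\vee$ for $j=0$ and vanish otherwise. This gives (D0). Property (D1) is Lemma 2(c).

For (D2), consider the open sets $U\subset X-X^{d-1}$ for which $U\cap S$ is the interior of a closed cube $J\subset\mathbb R^d$ centered at $x$. They form a neighborhood basis of $x$. (If $d=0$, then $J=\{x\}$ and $\partial J=\emptyset$.)

Choose an exhaustion $(K_i)$ of $U$. Choose relatively compact open sets $W_i\subset X$ with $\overline{W}_{i+1}\subset W_i$ and $\bigcap W_i=J$. Then:

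* the sets $K_i-W_i$ form an exhaustion of $U-S$;
* the sets $W_i$ form a neighborhood basis of $J$;
* the sets $W_i-K_i$ form a neighborhood basis of $\partial J$, since the compact sets $\overline W_i-\operatorname{int}K_i$ decrease to $\partial J$.

Let $C_i=\operatorname{Cone}\big(\mathcal G[K_i]\to\mathcal G[K_i-W_i]\big)[-1]$. By (3) and excision,
$$H^j(C_i)\cong IH_{n-j}\big((X-K_i)\cup W_i,\;X-K_i\big)\cong IH_{n-j}(W_i,W_i-K_i),$$
compatibly with the maps of the tower.

Suppose $j\le\bar q(k)+1$, so that $m=n-j\ge c+d$. Consider the exact sequence of towers
$$IH_m(W_i)\to IH_m(W_i,W_i-K_i)\to IH_{m-1}(W_i-K_i).$$
By Lemma 4(a), applied to $J$ and $\partial J$, the outer towers are *pro-zero*: each term receives the zero map from some later term. So the middle tower is pro-zero, and its $\varprojlim$ and ${\varprojlim}^1$ vanish.

By (4), $H^j(\varprojlim C_i)=0$ for all $j\le\bar q(k)+1$. By Lemma 5, $\varprojlim C_i$ is quasi-isomorphic to $\operatorname{Cone}\big(\widehat{\mathcal G}(U)\to\widehat{\mathcal G}(U-S)\big)[-1]$. This gives (D2). ∎

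**End of the proof of the Theorem.** Put $Y_k=X-X^{n-k}$, so that $Y_2=X_n$ and $Y_{k+1}=Y_k\cup X_{n-k}$. Let $\iota:Y_k\to Y_{k+1}$ be the inclusion. For either complex, consider the natural maps
$$\widehat{\mathcal P}|_{Y_{k+1}}\longleftarrow\tau_{\le\bar q(k)}\big(\widehat{\mathcal P}|_{Y_{k+1}}\big)\longrightarrow\tau_{\le\bar q(k)}R\iota_*\big(\widehat{\mathcal P}|_{Y_k}\big).$$
The first is a quasi-isomorphism by (D0) and (D1), since $\bar q$ is nonnegative and nondecreasing. The second is a quasi-isomorphism by (D2). Here $\iota_*$ computes $R\iota_*$, because restriction to an open set preserves K-injectivity.

So an isomorphism $\widehat{\mathcal F}\cong\widehat{\mathcal G}$ in the derived category of $Y_k$ yields one on $Y_{k+1}$. By (D0) there is one on $Y_2$, and hence there is one on $X$. Taking derived global sections and applying Lemma 5 gives
$$H^i(\mathcal F(X))\cong H^i(\mathcal G(X))=B_{n-i}.$$
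Sequence (1) is now the universal coefficient theorem. Finite generation for compact $X$ is Lemma 4(b) with $K=X$. ∎

## 6. The torsion statement

**Proof of the Corollary.** Put $M=\operatorname{Ext}(\mathrm FA_{i-1},R)$. For a torsion module $T$ we have $\operatorname{Hom}(T,R)=0$ and $\operatorname{Ext}(T,R)\cong\operatorname{Hom}(T,Q(R)/R)$. This gives an exact sequence
$$0\to M\to\operatorname{Ext}(A_{i-1},R)\to\operatorname{Hom}(\mathrm TA_{i-1},Q(R)/R)\to0.$$
If $M=0$, the left term of (1) is $\operatorname{Hom}(\mathrm TA_{i-1},Q(R)/R)$, which is torsion by hypothesis. The right term is $\operatorname{Hom}(\mathrm FA_i,R)$, which is torsion free. This proves (2).

Conversely, assume (2). We may suppose that $R$ is not a field. Then neither Hom module in (2) has a nonzero divisible submodule, so neither does $B_{n-i}$. But $M$ embeds in $B_{n-i}$ by (1), and $M$ is divisible because $\mathrm FA_{i-1}$ is torsion free. Hence $M=0$. ∎

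**The Ext condition is not automatic.** Let $X$ be the complement of a dyadic solenoid in $S^3$, with a single stratum, and let $E=R=\mathbb Z$. By Alexander duality, $A_1=\mathbb Z[1/2]$ and $A_2=0$. All hypotheses of [F3, Theorem 7.2] hold for $i=2$, and (2) would give $B_1=0$. But ordinary Poincaré duality gives
$$B_1\cong H^2(X;\mathbb Z)\cong\operatorname{Ext}(\mathbb Z[1/2],\mathbb Z)\ne0.$$
The step that fails in [F3] is the identity $\operatorname{Ext}(A,R)\cong\operatorname{Hom}(\mathrm TA,Q(R)/R)$ for arbitrary $A$.

## Appendix. Two remarks on the use of Hughes's theorem

**The frontier condition.** Hughes assumes that a stratum meeting the closure of another lies in that closure; compare [F3, Remark 3.1]. If this is not assumed, it can be arranged near $x$ by passing to components of strata.

Let $T$ be the component containing $x$. By (M1) and (M2), any component of a higher stratum that comes sufficiently close to $x$ contains the endpoint of a path in $\mathcal L_{x'}$, for every $x'\in T$. So the components satisfy the frontier condition. By (M3) and descending induction on the stratum, they form a locally finite family. Apply Hughes's theorem to the open set formed by the finitely many components whose closures contain $T$. This gives (H1) and (H2) over $T$, which is all that Lemma 1 uses.

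**Under Friedman's hypothesis, Lemma 1 follows from the definitions.** A local approximate tubular neighborhood $N'\subset X-X^{d-1}$ of $x$ has $N'\cap S=\mathbb R^d$. It comes with a map $\pi=(r,h):N'-S\to\mathbb R^d\times\mathbb R$ having two properties.

* Points of $N'-S$ converge to $b\in\mathbb R^d$ exactly when their images converge to $(b,\infty)$.
* Given $f:Z\to N'-S$ and a homotopy $H$ of $\pi f$, there is a continuous family $\widetilde H_s$, $0\le s<1$, of stratum-preserving homotopies of $f$, such that $\pi\widetilde H_s$ extends continuously by $H$ at $s=1$.

For metric $Z$, choose $s$ as a function on $Z$ by a partition of unity. This lifts $H$ to within any prescribed continuous error $Z\to(0,\infty)$.

Put $\eta(y)=e^{-h(y)}$. For $y\notin S$, define $\Phi(y,v,1)$ by lifting $\pi(y)+(v,0)$ along the radii of $D$, starting at $y$, to within $\eta(y)$. For $m=1,2,\dots$, extend $\Phi$ over $2^{-m}\le t\le2^{1-m}$ by lifting the segment from $\pi\Phi(y,v,2^{1-m})$ to $\pi(y)+(v,m)$, to within $2^{-m}\eta(y)$. On that interval, $\pi\Phi$ stays within $3\cdot2^{-m}\eta(y)$ of
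$$\{r(y)+v\}\times[h(y)+m-1,\;h(y)+m].$$
Extend $r$ by the identity on $\mathbb R^d$. By the first property of $\pi$, condition 3 of Lemma 1 extends $\Phi$ continuously. Finally, restrict to $N=r^{-1}(\operatorname{int}D)$.

## References

* [B] G. Bredon, *Sheaf Theory*, 2nd ed., Springer, 1997.
* [CST] D. Chataur, M. Saralegi-Aranguren, D. Tanré, *Blown-up intersection cochains and Deligne's sheaves*, arXiv:1801.02992.
* [F1] G. Friedman, *Singular chain intersection homology for traditional and super-perversities*, Trans. Amer. Math. Soc. 359 (2007), 1977–2019.
* [F2] G. Friedman, *Intersection homology of stratified fibrations and neighborhoods*, Adv. Math. 215 (2007); arXiv:math/0701112.
* [F3] G. Friedman, *Intersection homology and Poincaré duality on homotopically stratified spaces*, Geom. Topol. 13 (2009), 2163–2204. Statements and numbering are quoted from arXiv:math/0702087.
* [FM] G. Friedman, J. McClure, *Intersection homology duality and pairings: singular, PL, and sheaf-theoretic*, arXiv:1812.10585.
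* [GM1] M. Goresky, R. MacPherson, *Intersection homology theory*, Topology 19 (1980), 135–162.
* [GM2] M. Goresky, R. MacPherson, *Intersection homology II*, Invent. Math. 72 (1983), 77–129.
* [GS] M. Goresky, P. Siegel, *Linking pairings on singular spaces*, Comment. Math. Helv. 58 (1983), 96–110.
* [H1] B. Hughes, *Stratified path spaces and fibrations*, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 351–384.
* [H2] B. Hughes, *The approximate tubular neighborhood theorem*, Ann. of Math. 156 (2002), 867–889.
* [HW] W. Hurewicz, H. Wallman, *Dimension Theory*, Princeton University Press, 1948.
* [K] H. King, *Topological invariance of intersection homology without sheaves*, Topology Appl. 20 (1985), 149–160.
* [Q1] F. Quinn, *Intrinsic skeleta and intersection homology of weakly stratified sets*, in Geometry and Topology (Athens, GA, 1985), Dekker, 1987.
* [Q2] F. Quinn, *Homotopically stratified sets*, J. Amer. Math. Soc. 1 (1988), 441–499.
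* [Sp] N. Spaltenstein, *Resolutions of unbounded complexes*, Compositio Math. 65 (1988), 121–154.
* [St] The Stacks Project Authors, *The Stacks Project*.
* [W] C. Weibel, *An Introduction to Homological Algebra*, Cambridge University Press, 1994.
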